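\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=0.85in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathrm D}
\newcommand{\e}{\mathrm e}
\newcommand{\Wf}{W^{\mathrm f}}
\newcommand{\Ws}{\mathcal W^{\mathrm s}}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}
\numberwithin{equation}{section}

\begin{document}
\title{Random isochrons as level sets of a limiting phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Engel and Kuehn showed that the stable set of a hyperbolic random limit cycle is foliated by smooth random isochrons, and that these are the level sets of a random isochron map. Their proof rests on random stable manifold theorems and on the theory of random invariant foliations. We give a short proof that uses neither. We obtain the asymptotic phase as the limit of an explicit sequence of angle readings, and its smoothness from the chain rule and an interpolation inequality. The isochrons are then the level sets of a submersion.
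\end{abstract}

\section{Introduction}

An oscillator that is pushed off its limit cycle returns to it, usually with a shifted phase. The states that end up with the same phase form an \emph{isochron}. For a hyperbolic limit cycle of an ordinary differential equation, the isochrons are the stable manifolds of the points of the cycle, and they foliate the basin of attraction \cite{G,Fe}.

Engel and Kuehn \cite{EK} carried this picture over to \emph{random dynamical systems} (RDS), where both the cycle and its period depend on the noise. Their argument goes from the leaves to the phase. Depending on the setting, the leaves come from the stable manifold theorems of Ruelle \cite{R} and Biskamp \cite{Bi}, or from the work of Li, Lu and Bates \cite{LLB1,LLB2}. The passage to continuous time is taken from \cite{LQ}, and the fact that the leaves cover the basin is obtained by analogy with the work of Li, Lu and Bates. We know of no other proof. Recent work on random circle attractors, such as \cite{CLW}, also relies on invariant foliation theory.

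We go from the phase to the leaves. Let $\varphi_n$ be the random flow and let $\gamma$ parametrize the cycle at time zero. We fix one deterministic angle function $\vartheta$ and use it only at those times $n$ at which the moving cycle is close to a reference position. Along these times, the phase is
\begin{equation}\label{eq:idea}
\xi=\lim_{n\to\infty}\,(\vartheta\circ\varphi_n\circ\gamma)^{-1}\circ\vartheta\circ\varphi_n .
\end{equation}
Its level sets automatically partition the basin. The proof needs Birkhoff's theorem, calculus and one interpolation inequality. It involves no stable bundle, Lyapunov norm, graph transform or fixed point problem.

\begin{thmA}
Let an ergodic $C^k$ random dynamical system on $\R^m$, $k\ge2$, have a hyperbolic random limit cycle of class $C^k$ that satisfies the integrability condition \eqref{eq:B}. Then the following holds almost surely.
\begin{enumerate}
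\item The stable set of the cycle is open. The random forward isochrons are invariant $C^k$ hypersurfaces, and they form a $C^{k-1}$ foliation of the whole stable set.
\item If the cycle is parametrized by a random periodic solution, whose period may depend on the noise, then there is a measurable non-autonomous isochron map of class $C^{k-1}$ in the state. Its level sets are the isochrons, and its derivative along the flow is $1$.
\end{enumerate}
If the assumptions hold in a H\"older class $C^{k+\delta}$, where now $k\ge1$, then the foliation and the isochron map are $C^k$.
\end{thmA}

Theorem~A of \cite{EK} leaves its smoothness and boundedness assumptions open, and \cite[Theorem~4.3]{EK} lists four settings. We treat them by one argument and compare the hypotheses in the appendix. Since the conclusion concerns every point of the cycle, we make three requirements explicit that are not listed there. First, the cycle is a smooth curve. Second, the integrability condition is uniform over the cycle and covers all derivatives up to order $k$. In the two non-compact settings we verify it from moments of the radius of the cycle, whereas \cite{EK} assumes moments of the stationary measure. Third, when hyperbolicity is read off from the Lyapunov exponents of a single measure, that measure has no atoms on the fibres. For cycles that depend only on the past of a white noise, this follows from properties used in \cite{EK}.

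The ingredients have a history. Limit formulas for phases and related maps are familiar in deterministic dynamics, see Falconer \cite{Fa} and Kvalheim and Revzen \cite{KR}. Interpolating between fast convergence and slow growth is a standard device of KAM theory. Our use of area contraction to gain the last derivative of the leaves adapts the finite-time stable directions of Benedicks and Carleson \cite{BC} and Holland and Luzzatto \cite{HL}. The invariant distance in Proposition~\ref{prop:lyap} goes back to Furstenberg \cite[Theorem~4.1]{Fu}.

Section~\ref{sec:det} explains the idea without noise, and Section~\ref{sec:rds} introduces the random setting. The two parts of Theorem~A are proved in Section~\ref{sec:iso} as Theorems~\ref{thm:main} and~\ref{thm:map}. A short conclusion and the appendix follow.

\section{The deterministic case}\label{sec:det}

This section is only motivation. Let a smooth flow $\Phi_t$ have a stable hyperbolic periodic orbit $\gamma$. Near $\gamma$, choose a smooth function $\vartheta$, with values modulo the period, such that $\vartheta(\gamma(u))=u$. Reading the angle at time $n$ and turning the clock back gives the approximate phase $\xi_n=\vartheta\circ\Phi_n-n$. We have
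\[
\xi_{n+1}-\xi_n=g\circ\Phi_n,\qquad g=\vartheta\circ\Phi_1-\vartheta-1 .
\]
As $g$ vanishes on $\gamma$, these differences are exponentially small. As nothing expands, their higher derivatives grow subexponentially. By interpolation, the intermediate derivatives are exponentially small too, so $\lim\xi_n$ is smooth.

Noise changes two things. The cycle moves, so we wait until it returns to the domain of $\vartheta$. Moreover, the motion on the cycle is no longer a rotation, so turning the clock back means inverting a circle diffeomorphism. This leads to \eqref{eq:idea}.

\section{Random limit cycles}\label{sec:rds}

\subsection{Random cycles and random periodic solutions}

Let $(\theta_t)_{t\in\R}$ be an ergodic measure-preserving flow on a standard probability space $(\Omega,\mathcal F,\mathbb P)$. For the objects that we construct, measurability refers to the completion of $\mathcal F$. Let $\varphi_t^\omega:\R^m\to\R^m$, $t\ge0$, be a measurable cocycle that is continuous in $(t,x)$, so that
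\[
\varphi_0^\omega=\id,\qquad \varphi^\omega_{t+s}=\varphi_t^{\theta_s\omega}\circ\varphi_s^\omega .
\]
We assume that each $\varphi_t^\omega$ is an injective local diffeomorphism, as it is for stochastic and random differential equations, and that it is of class $C^r$ for a real number $r>1$. We put
\[
k=\lfloor r\rfloor,\qquad \ell=\text{the largest integer smaller than }r .
\]
Thus $\ell=k-1$ if $r=k$, and $\ell=k$ in the H\"older case $r=k+\delta$, $0<\delta<1$. We write $S^1=\R/\mathbb Z$.

\begin{defn}
A \emph{random cycle} of class $C^r$ is a family $A(\omega)=\gamma_\omega(S^1)$, where the $C^r$ embeddings $\gamma_\omega:S^1\to\R^m$ depend measurably on $\omega$, such that $\varphi_t^\omega A(\omega)=A(\theta_t\omega)$. Its \emph{stable set} is
\[
\Ws(\omega)=\{y\in\R^m:\dist(\varphi_t^\omega y,A(\theta_t\omega))\to0\text{ as }t\to\infty\}.
\]
\end{defn}

Our boundedness assumption is that, for every $N>0$,
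\begin{equation}\label{eq:B}
\E\log M_N<\infty,\quad
M_N(\omega):=2+\sup_{t\le N,\ x\in A(\omega)}\Big(\|\D\varphi_t^\omega\|_{C^{r-1}(B_1(x))}+\|\D\varphi_t^\omega(x)^{-1}\|\Big).\tag{B}
\end{equation}

The following notion from \cite{EK} is needed only in Section~\ref{sec:map}.

\begin{defn}
A \emph{Crauel random periodic solution} is a measurable pair $\psi:\R\times\Omega\to\R^m$, $T:\Omega\to(0,\infty)$ with
\[
\psi(u+T(\theta_{-u}\omega),\omega)=\psi(u,\omega),\qquad \varphi_t^\omega\psi(u,\omega)=\psi(u+t,\theta_t\omega).
\]
It \emph{parametrizes} $A$ if $\psi(\cdot,\omega)$ is continuous and maps each interval $[s,s+T(\theta_{-s}\omega))$ onto $A(\omega)$.
\end{defn}

\subsection{Hyperbolicity and Lyapunov exponents}

For $x\in A(\omega)$, let $\tau$ be a unit tangent vector of $A(\omega)$ at $x$, and let $Q$ be the orthogonal projection onto the normal space of $A(\theta_t\omega)$ at $\varphi_t^\omega x$. The matrix $L=\D\varphi_t^\omega(x)$ satisfies
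\begin{equation}\label{eq:area}
|L\tau|\,\|QL\|\le\|{\wedge^2}L\|\le\|L\|\,\|QL\| .
\end{equation}
The first inequality follows from $|L\tau\wedge Lv|=|L\tau||QLv|$. The second holds because $L-QL$ has rank one, so that the second singular value of $L$ is at most $\|QL\|$. Put
\[
a_t(\omega)=\max_{x\in A(\omega)}\max\big\{\log\|L\|,\,-\log|L\tau|\big\},\qquad
b_t(\omega)=\max_{x\in A(\omega)}\log\|QL\| .
\]
Tangent lines are mapped to tangent lines, so $a_t$ and $b_t$ are subadditive. Under \eqref{eq:B} we therefore have the finite rates
\[
\alpha=\lim_{t\to\infty}\frac{\E a_t}t=\inf_{t>0}\frac{\E a_t}t\ge0,\qquad
-\beta=\lim_{t\to\infty}\frac{\E b_t}t=\inf_{t>0}\frac{\E b_t}t .
\]

\begin{defn}\label{def:hyp}
The cycle $A$ is a \emph{hyperbolic random limit cycle} if $\alpha=0<\beta$ or, more generally, if $c\alpha<\beta$. Here $c=c(r)\ge3$ is a constant fixed in the proof of Theorem~\ref{thm:main}.
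\end{defn}

We allow $\alpha>0$ in order to include all small perturbations of a deterministic limit cycle. In \cite{EK}, hyperbolicity is expressed through the Lyapunov exponents $\lambda_1>\lambda_2>\cdots$ of an invariant measure. These describe only typical points, and the next result passes to all points of the cycle.

\begin{prop}\label{prop:lyap}
Assume \eqref{eq:B}. Let $\mu$ be an ergodic invariant measure whose sample measures $\mu_\omega$ are carried by $A(\omega)$ and have no atoms. If $\lambda_1=0$ is simple, then $\alpha=0$ and $\beta=-\lambda_2>0$.
\end{prop}

\begin{proof}
Let $d_\omega(x,x')$ be the smaller of the $\mu_\omega$-masses of the two arcs between $x$ and $x'$. The cocycle preserves this pseudo-distance. Let $F_t(\omega,x)$ be one of the subadditive functions $\log\|L\|$, $\pm\log|L\tau|$, $\log\|QL\|$. For $0<\eta\le\frac12$, the function
\[
F_t^\eta(\omega,x)=\max\{F_t(\omega,x'):d_\omega(x,x')\le\eta\}
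\]
is again subadditive, and $F_t^{1/2}$ is the maximum over the cycle. By Kingman's theorem, $F_t^\eta/t$ converges in $L^1(\mu)$ to the constant $\Lambda(\eta)=\inf_t\frac1t\int F_t^\eta\,\mathrm d\mu$. For each $t$ we have $F_t^\eta=F_t^{1/2}$ on a set of measure at least $2\eta$, so $\Lambda(\eta)=\Lambda(\frac12)$.

As $\eta\downarrow0$ we have $F_t^\eta\downarrow F_t$, except possibly on the closures of the gaps of $\operatorname{supp}\mu_\omega$. These countably many arcs have measure zero. Exchanging the infima over $\eta$ and $t$ gives $\Lambda(\frac12)=\inf_t\frac1t\int F_t\,\mathrm d\mu$. Thus the maximum of $F_t$ over the cycle grows at the $\mu$-typical rate.

For $\log\|L\|$ this rate is $\lambda_1=0$. For $\log|L\tau|$ it is some $\chi\le0$. If $\chi<0$, the length of $A(\theta_t\omega)$ would tend to zero in probability, although its law does not depend on $t$. Hence $\chi=0$ and $\alpha=0$. By \eqref{eq:area}, $\log\|QL\|$ then has the same typical rate as $\log\|{\wedge^2}L\|$, namely $\lambda_1+\lambda_2=\lambda_2$.
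\end{proof}

\section{Random isochrons}\label{sec:iso}

\subsection{Isochrons as level sets}

\subsubsection{Definition and main theorem}

\begin{defn}
For $\lambda\in(\alpha,\beta-2\alpha)$, the \emph{random forward isochron} of $x\in A(\omega)$ is
\[
\Wf(\omega,x)=\Big\{y\in\R^m:\sup_{t\ge0}\e^{\lambda t}|\varphi_t^\omega y-\varphi_t^\omega x|<\infty\Big\}.
\]
\end{defn}

In the situation of Proposition~\ref{prop:lyap} the range of $\lambda$ is $(0,-\lambda_2)$, as in \cite{EK}. The cocycle property gives the invariance relation
\begin{equation}\label{eq:inv}
y\in\Wf(\omega,x)\iff\varphi_t^\omega y\in\Wf(\theta_t\omega,\varphi_t^\omega x).
\end{equation}

\begin{thm}\label{thm:main}
Let $A$ be a hyperbolic random limit cycle of class $C^r$ satisfying \eqref{eq:B}. For all $\omega$ in an invariant set of full measure, $\Ws(\omega)$ is open and there is a $C^\ell$ submersion $\xi_\omega:\Ws(\omega)\to S^1$, jointly measurable in $\omega$ and the state, with $\xi_\omega\circ\gamma_\omega=\id$. Writing $\pi_\omega=\gamma_\omega\circ\xi_\omega$, we have:
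\begin{enumerate}
\item $\Wf(\omega,x)=\pi_\omega^{-1}(x)$ for every $x\in A(\omega)$ and every $\lambda\in(\alpha,\beta-2\alpha)$;
\item $\pi_{\theta_t\omega}\circ\varphi_t^\omega=\varphi_t^\omega\circ\pi_\omega$ for all $t\ge0$;
\item the isochrons are embedded $C^k$ hypersurfaces transverse to $A(\omega)$, and they form a $C^\ell$ foliation of $\Ws(\omega)$. In particular, $\Ws(\omega)$ is their disjoint union.
\end{enumerate}
\end{thm}

\subsubsection{Estimates along orbits}

Fix $\ba>\alpha$ and $\bb<\beta$ with $c\ba<\bb$. For an ergodic flow on a standard probability space, $\theta_N$ is ergodic for all but countably many $N$ \cite{PS}. Choose such an $N$ with $\E a_N<\ba N$ and $\E b_N<-\bb N$, and take it as the unit of time. So $N=1$ from now on, and $M=M_1$.

For fixed $\omega$ and integers $0\le j\le n$ we abbreviate
\[
\varphi_t=\varphi_t^\omega,\quad y_t=\varphi_t(y),\quad A_t=A(\theta_t\omega),\quad \gamma=\gamma_\omega,\quad P_{j,n}(y)=\D\varphi_{n-j}^{\theta_j\omega}(y_j).
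\]
For an integrable $g$, Birkhoff's theorem gives almost surely
\begin{equation}\label{eq:birk}
\sum_{j\le i<n}g(\theta_i\omega)=(n-j)\,\E g+o(n)\quad\text{uniformly in }0\le j\le n .
\end{equation}
In particular, $M(\theta_n\omega)=\e^{o(n)}$.

\begin{lem}\label{lem:first}
Almost surely, $\Ws(\omega)$ is open and, uniformly for $y$ in a compact subset and $0\le j\le n$,
\[
\dist(y_n,A_n)=O(\e^{-\bb n}),\quad
\|P_{j,n}(y)\|\le\e^{\ba(n-j)+o(n)},\quad
\|{\wedge^2}P_{j,n}(y)\|\le\e^{(\ba-\bb)(n-j)+o(n)} .
\]
\end{lem}

\begin{proof}
For $0<\rho\le\frac12$, let $u(\omega)$, $v(\omega)$, $w(\omega)$ be the suprema of
\[
\log\|\D\varphi_1(z)\|,\qquad\log\|{\wedge^2}\D\varphi_1(z)\|,\qquad\log\frac{\dist(z_1,A_1)}{\dist(z,A_0)}
\]
over $0<\dist(z,A_0)<\rho$. As $\rho\downarrow0$, the first two decrease to limits that are at most $a_1$ and $a_1+b_1$, by \eqref{eq:area}. The third decreases to $b_1$, as one sees by linearizing $\varphi_1$ at a point of $A_0$ nearest to $z$. All three are bounded in modulus by $2\log M$. By dominated convergence we can fix a deterministic $\rho$ with
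\[
\E u<\ba,\qquad \E v<\ba-\bb,\qquad \E w<-\bb .
\]

The sums $S_n=\sum_{i<n}w(\theta_i\omega)$ tend to $-\infty$. So there are infinitely many $j$ with $S_n\le S_j$ for all $n\ge j$. For such a $j$ and for $y$ in the open set $O_j=\{y:\dist(y_j,A_j)<\rho\}$, induction gives
\[
\dist(y_n,A_n)<\rho\,\e^{S_n-S_j}\le\rho\qquad(n\ge j).
\]
Between integer times the distance grows at most by the factor $M(\theta_n\omega)=\e^{o(n)}$. Hence $\Ws(\omega)$ is the union of these $O_j$. A compact subset is covered by finitely many of them, which gives the first estimate. The other two follow from submultiplicativity and \eqref{eq:birk} for $u$ and $v$.
\end{proof}

Let $B\subset\Ws(\omega)$ be a closed ball. We call a sequence of maps on $B$ \emph{slow in $C^s$} if its $C^s$ norms are $O(\e^{C\ba n})$, and \emph{small in $C^s$} if they are $O(\e^{(C\ba-\bb)n})$. Here $C$ depends only on $r$, while the constant in $O(\cdot)$ may depend on anything except the time indices. Factors $\e^{o(n)}$ are slow. A product of slow sequences is slow, and a slow sequence times a small one is small.

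\begin{lem}\label{lem:higher}
The maps $P_{j,n}$ are slow in $C^{r-1}$, uniformly in $j\le n$, and ${\wedge^2}P_{0,n}$ is small in $C^{k-1}$.
\end{lem}

\begin{proof}
We prove both claims in $C^s$ for $s=0,\dots,k-1$ by induction. The case $s=0$ is Lemma~\ref{lem:first}. Write
\[
P_{j,n}=L_{n-1}\cdots L_j,\qquad L_i=(\D\varphi_1^{\theta_i\omega})\circ\varphi_i .
\]
If $\D\varphi_i=P_{0,i}$ is slow in $C^{s-1}$, then $L_i$ and ${\wedge^2}L_i$ are slow in $C^s$. This follows from the chain rule, because $\varphi_i(B)$ eventually lies within $\frac12$ of $A_i$ and $M(\theta_i\omega)=\e^{o(i)}$.

A partial derivative of order $s$ of $L_{n-1}\cdots L_j$ is a sum of at most $n^s$ products. Each has at most $s$ differentiated factors, which are slow. The other factors form at most $s+1$ blocks $P_{p,q}$, which are bounded by Lemma~\ref{lem:first}. So the sum is slow. The same expansion applies to ${\wedge^2}P_{0,n}={\wedge^2}L_{n-1}\cdots{\wedge^2}L_0$. There the blocks have total length at least $n-s$, so the sum is small.

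If $r>k$, the chain rule now shows that $L_i$ is slow in $C^{r-1}$. Take one of the above products with $s=k-1$, and write the difference of its values at two points as a telescoping sum over its factors. Each term has one factor replaced by its increment and at most one more block, and every block is evaluated at a single point. Hence the H\"older seminorm is slow as well.
\end{proof}

\begin{lem}\label{lem:angle}
There are an open set $V\subset\R^m$, a smooth map $\vartheta:V\to S^1$ with bounded derivatives, a number $\varepsilon>0$ and an event $G$ of positive probability with the following property. For $\omega\in G$, the set $V$ contains the $\varepsilon$-neighbourhood of $A(\omega)$, and $\vartheta$ maps $A(\omega)$ diffeomorphically onto $S^1$ with $|\D\vartheta\,\tau|\ge\varepsilon$.
\end{lem}

\begin{proof}
For a single $C^1$ embedding of $S^1$, extend its inverse to a neighbourhood of its image, smooth the extension and shrink the neighbourhood. For small $\varepsilon$, the resulting $V$ and $\vartheta$ work for all $C^1$-close embeddings. The space of $C^1$ embeddings is separable, so countably many such neighbourhoods cover it. One of them contains $\gamma_\omega$ with positive probability.
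\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

Call $n\in\mathbb N$ \emph{good} if $\theta_n\omega\in G$, and let $n'$ be the next good time. The good times have a positive density, so $n'-n=o(n)$. Below, $n$ is a large good time.

\medskip\noindent\emph{Step 1: Approximate phases.}
The map $h_n=\vartheta\circ\varphi_n\circ\gamma$ is a diffeomorphism of $S^1$. Since $\E a_1<\ba$,
\[
|h_n'|\ge\varepsilon\min|\gamma'|\,\exp\Big(-\sum_{i<n}a_1(\theta_i\omega)\Big)\ge\mathrm{const}\cdot\e^{-\ba n}.
\]
On $\varphi_n^{-1}(V)$, which contains $B$ for large $n$, define
\[
\xi_n=h_n^{-1}\circ\vartheta\circ\varphi_n .
\]
Then $\xi_n\circ\gamma=\id$. With $d$ the distance on $S^1$, it follows that
\begin{equation}\label{eq:lip}
d\big(\xi_n(y),\gamma^{-1}(x)\big)\le\mathrm{const}\cdot\e^{\ba n}|y_n-x_n|\qquad\text{if }x\in A_0\text{ and }|y_n-x_n|<\varepsilon .
\end{equation}
Lemma~\ref{lem:higher}, applied to finitely many balls whose interiors cover $A_0$, shows that $h_n'$ is slow in $C^{r-1}$. By the lower bound on $|h_n'|$, so is $(h_n^{-1})'$. Hence $\D\xi_n$ is slow in $C^{r-1}$ on $B$.

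\medskip\noindent\emph{Step 2: Convergence.}
Given $y\in B$ and $n$, choose $x\in A_0$ such that $x_n$ is a point of $A_n$ nearest to $y_n$. By Lemma~\ref{lem:first} and \eqref{eq:birk} for $\log M$,
\begin{equation}\label{eq:bridge}
|y_t-x_t|\le|y_n-x_n|\prod_{n\le i<n'}M(\theta_i\omega)\le\e^{-\bb n+o(n)}\qquad\text{for all real }t\in[n,n'].
\end{equation}
The Lipschitz bound $M(\theta_i\omega)$ applies at each step because the distance stays below $1$. Using \eqref{eq:lip} at the times $n$ and $n'$, with the same $x$, we get
\begin{equation}\label{eq:cauchy}
\sup_B d(\xi_{n'},\xi_n)\le\e^{(\ba-\bb)n+o(n)} .
\end{equation}
So $g_n=\xi_{n'}-\xi_n$ can be regarded as a real function that is small in $C^0$ and slow in $C^r$. The interpolation inequality on a ball \cite[Theorem~A.5]{H} states that
\[
\|g\|_{C^\ell(B)}\le\mathrm{const}\cdot\|g\|_{C^0(B)}^{1-\ell/r}\,\|g\|_{C^r(B)}^{\ell/r}\qquad\text{for all }g\in C^r(B).
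\]
It gives $\|g_n\|_{C^\ell}=O(\e^{(C\ba-(1-\ell/r)\bb)n})$, which is summable if $c(r)$ is large enough. Thus $\xi_n$ converges locally in $C^\ell$ to a map $\xi=\xi_\omega:\Ws(\omega)\to S^1$ with $\xi\circ\gamma=\id$. As a pointwise limit, it is measurable in $(\omega,y)$.

\medskip\noindent\emph{Step 3: The level sets are the isochrons.}
Let $y$, $n$ and $x$ be as in Step~2. By \eqref{eq:lip} and \eqref{eq:cauchy}, $d(\xi(y),\gamma^{-1}(x))\le\e^{(\ba-\bb)n+o(n)}$. For $t\in[n,n']$, the map $\varphi_t\circ\gamma$ has Lipschitz constant at most $\e^{\ba n+o(n)}$. Together with \eqref{eq:bridge}, this yields
\[
|\varphi_t(y)-\varphi_t(\pi_\omega y)|\le\e^{(2\ba-\bb)t+o(t)} .
\]
So $y\in\Wf(\omega,\pi_\omega y)$ if $\lambda<\bb-2\ba$. Conversely, let $x\in A_0$ be arbitrary and let $y\in\Wf(\omega,x)$ with $\lambda>\ba$. Then $y\in\Ws(\omega)$, and \eqref{eq:lip} gives $\xi_n(y)\to\gamma^{-1}(x)$, that is, $\pi_\omega y=x$.

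This proves assertion~1 for $\lambda\in(\ba,\bb-2\ba)$, and that assertion determines $\pi_\omega$. Letting $\ba\downarrow\alpha$ and $\bb\uparrow\beta$ along a sequence gives the full range of $\lambda$. By \eqref{eq:inv}, assertion~2 holds whenever assertion~1 holds at $\omega$ and at $\theta_t\omega$.

\medskip\noindent\emph{Step 4: The phase is a submersion.}
Since $\xi\circ\gamma=\id$, there is a largest $\eta(\omega)\in(0,1]$ such that $\xi_\omega$ is defined and has no critical point at distance less than $\eta(\omega)$ from $A(\omega)$. The function $\eta$ is measurable by the projection theorem, and Poincar\'e recurrence gives $\limsup_j\eta(\theta_j\omega)>0$ almost surely. Hence every $y\in\Ws(\omega)$ satisfies $\D\pi_{\theta_j\omega}(y_j)\neq0$ for some $j$. Differentiating $\pi_{\theta_j\omega}\circ\varphi_j=\varphi_j\circ\pi_\omega$ at $y$ shows that $\D\pi_\omega(y)\ne0$.

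By the implicit function theorem, the level sets of $\xi$ form a $C^\ell$ foliation. They are transverse to $A_0$ because $\xi\circ\gamma=\id$. This proves assertion~3 unless $r=k$.

\medskip\noindent\emph{Step 5: The last derivative of the leaves when $r=k$.}
Take $B$ so small that, after permuting coordinates, $\partial_1\xi\neq0$ on $B$. Then $\partial_1\xi_n$ is bounded away from zero for large $n$. We have $\D\xi_n=p_nP_{0,n}$, where the row vector $p_n(y)=(h_n^{-1})'(\vartheta(y_n))\,\D\vartheta(y_n)$ is slow in $C^{k-1}$. By Lemma~\ref{lem:higher},
\[
\D\xi_n\wedge\D\xi_{n'}=\big(p_n\wedge(p_{n'}P_{n,n'})\big)\,{\wedge^2}P_{0,n}
\]
is small in $C^{k-1}$. Hence so is
\[
\frac{\partial_i\xi_{n'}}{\partial_1\xi_{n'}}-\frac{\partial_i\xi_n}{\partial_1\xi_n}
=\frac{\partial_1\xi_n\,\partial_i\xi_{n'}-\partial_i\xi_n\,\partial_1\xi_{n'}}{\partial_1\xi_n\,\partial_1\xi_{n'}} .
\]
For $c(r)$ large enough these differences are summable in $C^{k-1}$, so $q_i=\partial_i\xi/\partial_1\xi$ is $C^{k-1}$. A level set is locally a graph $\{(F(z),z)\}$ with $F\in C^{k-1}$ and $\partial_iF(z)=-q_i(F(z),z)$ for $2\le i\le m$. The right-hand side is $C^{k-1}$, so $F$ is $C^k$.

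\medskip
Finally, we make the exceptional set invariant. By \eqref{eq:inv}, the conclusions at $\theta_t\omega$, $t\ge0$, imply those at $\omega$, with $\pi_\omega=(\varphi_t|_{A_0})^{-1}\circ\pi_{\theta_t\omega}\circ\varphi_t$. So they hold for every $\omega$ whose orbit visits our set of full measure at arbitrarily large times. Such $\omega$ form an invariant set of full measure. \qed

\begin{remark}
If $|\varphi_ty-\varphi_tx|\to0$ for some $x\in A(\omega)$, without any rate, then $y\in\Ws(\omega)$ and $\pi_\omega y$ is asymptotic to $x$. So the isochrons coincide with the plain stable sets, as in \cite[Definition~4.1]{EK}, precisely when no two distinct points of the cycle are asymptotic. This is implied by property \eqref{eq:S} below, which is used in \cite{EK}.
\end{remark}

\subsection{The random isochron map}\label{sec:map}

It remains to label the isochrons by times. Let $(\psi,T)$ be a Crauel random periodic solution that parametrizes $A$. On $A$ the cocycle is invertible, so it extends to negative times there. For $y\in\Ws(\omega)$ and $s\in\R$ define
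\begin{align*}
\tilde\phi(y,\omega,s)&=\min\{u\ge s:\psi(u,\omega)=\pi_\omega y\}&&\in[s,s+T(\theta_{-s}\omega)),\\
\hat\phi(y,\omega,s)&=s+T(\theta_{-s}\omega)\,\gamma_{\theta_{-s}\omega}^{-1}\big(\varphi^\omega_{-s}\pi_\omega y\big)&&\in\R/T(\theta_{-s}\omega)\mathbb Z .
\end{align*}
The first is the map of \cite[Theorem~4.8]{EK}. The second is a relabelling that is smooth however rough $\psi$ is.

\begin{thm}\label{thm:map}
In the situation of Theorem~\ref{thm:main}, the following holds for $\phi\in\{\tilde\phi,\hat\phi\}$.
\begin{enumerate}
\item The map $\phi$ is measurable, and the level sets of $\phi(\cdot,\omega,s)$ are the isochrons. Moreover,
\[
|\varphi_t^\omega y-\psi(t+\tilde\phi(y,\omega,s),\theta_t\omega)|\to0\quad\text{as }t\to\infty .
\]
\item We have $\phi(\varphi_t^\omega y,\theta_t\omega,s+t)=\phi(y,\omega,s)+t$ for $t\ge0$. In particular, $\frac{\mathrm d}{\mathrm dt}\phi(\varphi_t^\omega y,\theta_t\omega,t)=1$.
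\item The map $\hat\phi(\cdot,\omega,s)$ is $C^\ell$ on $\Ws(\omega)$. If $\psi(\cdot,\omega)$ is an injective $C^\ell$ immersion of $[s,s+T(\theta_{-s}\omega))$, then $\tilde\phi(\cdot,\omega,s)$ is $C^\ell$ off the isochron $\{\tilde\phi=s\}$, where it jumps by a period. If the two ends join in a $C^\ell$ way, it is $C^\ell$ everywhere modulo the period.
\end{enumerate}
\end{thm}

\begin{proof}
The map $\hat\phi$ is a composition of measurable maps. For $u\ge s$ we have $\tilde\phi\le u$ if and only if $\min_{v\in[s,u]}|\psi(v,\omega)-\pi_\omega y|=0$, so $\tilde\phi$ is measurable too. Both maps are injective functions of $\pi_\omega y$, so their level sets are the isochrons. The limit holds because $\psi(t+\tilde\phi,\theta_t\omega)=\varphi_t^\omega\pi_\omega y$.

Now replace $(y,\omega,s)$ by $(\varphi_t^\omega y,\theta_t\omega,s+t)$. Then $\pi_\omega y$ becomes $\varphi_t^\omega\pi_\omega y$. Hence $\theta_{-s}\omega$ and $\varphi^\omega_{-s}\pi_\omega y$ do not change, and $\hat\phi$ increases by $t$. Since $\varphi_t^\omega$ is injective, $\psi(u+t,\theta_t\omega)=\varphi_t^\omega\pi_\omega y$ holds exactly when $\psi(u,\omega)=\pi_\omega y$. So $\tilde\phi$ increases by $t$ as well.

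For the last assertion, $\hat\phi$ is the $C^\ell$ map $\pi_\omega$ followed by a $C^r$ diffeomorphism of circles. Likewise, $\tilde\phi$ is $\pi_\omega$ followed by the inverse of the parametrization $\psi(\cdot,\omega)$.
\end{proof}

\begin{remark}
Smoothness of $\tilde\phi$ does require a condition on $\psi$, although none is stated in \cite{EK}. On the cycle, $\tilde\phi$ inverts $\psi(\cdot,\omega)$. In \cite[Proposition~3.10(a)]{EK}, the angle of $\psi(t,\omega)$ is $\int_{-t}^0h(r^*(\theta_s\omega))\,\mathrm ds$ for a stationary diffusion $r^*$. If $h'\neq0$, this is $C^1$ but not $C^2$ in $t$. The map $\hat\phi$ gives part~2 of Theorem~A without such a condition.
\end{remark}

\section{Conclusion}

Both parts of Theorem~A follow from the limit \eqref{eq:idea}. Attraction to the cycle makes it converge, the absence of expansion makes it smooth, and area contraction gives the leaves their last derivative. Recurrence replaces all assumptions on how the curvature of the cycle or the size of its tubular neighbourhood varies in time. We have not addressed the relation between random isochrons and sections of constant mean return time, which is posed as a problem in \cite{EK}.

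\appendix
\section{The settings of Engel and Kuehn}

Nothing in this appendix is used in Section~\ref{sec:iso}. We compare our hypotheses with cases (i)--(iv) of \cite[Theorem~4.3]{EK}. The first three concern an equation $\mathrm dX=b(X)\,\mathrm dt+\sum_i\sigma_i(X)\circ\mathrm dW^i$ with a unique stationary measure and a simple top exponent $\lambda_1=0$. Let $R(\omega)=\max_{x\in A(\omega)}|x|$.

\subsection{Boundedness}

\emph{(i) Coefficients with bounded derivatives.} Suppose that the coefficients, including the It\^o correction, have bounded derivatives of orders $1,\dots,k$, the last being uniformly $\delta$-H\"older. Let $r<k+\delta$. By \cite[Theorem~2.1(v)]{MS}, applied to the flow and its inverse, the bracket in \eqref{eq:B} is at most $Z(\omega)(1+|x|)$ for all $t\le N$ and $x\in\R^m$, where $Z$ has all moments. So \eqref{eq:B} holds if $\E\log^+R<\infty$.

\emph{(ii) Additive noise and a one-sided Lipschitz drift.} Here $\|\D\varphi_t\|\le\e^{\kappa t}$, and the variational equations are pathwise ordinary differential equations. Suppose that the $C^r$ norm of $b$ on balls grows polynomially in the radius; for $r=2$ this is assumed in \cite{EK}. Gronwall's inequality then bounds $\log M_N$ by a polynomial in $\sup_{t\le N}R(\theta_t\omega)$. So \eqref{eq:B} holds if this supremum has finite moments.

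\emph{(iii) Compactly supported noise and a drift that is dissipative at infinity.} Large deterministic balls are forward invariant and contain $A(\omega)$. Cutting off the drift outside a larger ball reduces this case to (i) with bounded $R$, so no moment condition is needed.

\emph{(iv) Small perturbations of a stable hyperbolic periodic orbit.} The cycle stays in a fixed compact set. Thus \eqref{eq:B} holds, for instance, for $\dot x=f(x)+\varepsilon F(\theta_t\omega,x)$ with $f\in C^r$ and $F$ bounded in $C^r$ uniformly in $\omega$.

\subsection{Hyperbolicity}

In case (iv), the unperturbed orbit has bounded $a_t$, while $b_t\to-\infty$. Fix $N$ with $ca_N+b_N<0$. The persistent cycle of \cite{LLB1} is $C^1$-close to the orbit, so this inequality survives a sufficiently $C^1$-small perturbation. Hence $c\alpha<\beta$, with no assumption on $\lambda_1$.

In cases (i)--(iii), let $\mu$ be the ergodic invariant measure that corresponds to the unique stationary measure. It is the only invariant \emph{Markov measure}, meaning that $\mu_\omega$ depends only on the past of the noise \cite{A}. The proof of \cite[Theorem~4.3]{EK} takes it as a property of a hyperbolic limit cycle that
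\begin{equation}\label{eq:S}
\inf_{t\ge0}|\varphi_t^\omega x-\varphi_t^\omega x'|>0\qquad\text{for distinct }x,x'\in A(\omega).\tag{S}
\end{equation}

\begin{prop}
Suppose that $A$ depends only on the past of the noise and satisfies \eqref{eq:S}. Then $\mu_\omega$ is carried by $A(\omega)$ and has no atoms, so Proposition~\ref{prop:lyap} applies.
\end{prop}

\begin{proof}
Let $z(\omega)\in A(\omega)$ depend only on the past. By the Krylov--Bogolyubov argument \cite[Section~4]{CF}, the time averages of the laws of $(\theta_t\omega,\varphi_t^\omega z(\omega))$ have a narrow limit point, which is an invariant Markov measure carried by $A$. By uniqueness it equals $\mu$.

Suppose that $\mu_\omega$ has atoms. By ergodicity, those of maximal mass form an invariant finite set $E(\omega)$ of full measure. Choose $z(\omega)\notin E(\omega)$. The function $\min\{1,\dist(x,E(\omega))\}$ has $\mu$-integral zero. By \eqref{eq:S}, its integrals against the time averages are bounded away from zero, which is a contradiction.
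\end{proof}

Some such argument is needed, because the exponents of an atomic measure do not control the whole cycle. Consider, in polar coordinates $(\vartheta,\varrho)$ near the unit circle,
\[
\dot\vartheta=0,\qquad\dot\varrho=-(1-\cos\vartheta)(\varrho-1)-(\varrho-1)^3 .
\]
The circle is attracting, and the Dirac measure at $(-1,0)$ has exponents $0$ and $-2$. Yet the points with $\vartheta=0$ and $\varrho\neq1$ approach the circle only algebraically, so they lie in no set $\Wf$.

\end{document}
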